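\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of $H^2$ regularity for the $p(x)$-Laplacian]
{A short proof of the $H^2$ regularity for the $p(x)$-Laplacian in two-dimensional domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Del Pezzo and Mart\'{\i}nez on the global $H^2$ regularity for the Dirichlet problem for the $p(x)$-Laplacian, where $p$ is Lipschitz and the domain is planar and either convex or of class $C^2$. The proof is one application of a fixed point theorem followed by one passage to the limit. Elliptic regularity is used only for the Laplacian.
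\end{abstract}

\maketitle

\section{Introduction}

Given a bounded domain $\Om\subset\R^2$ and an exponent $p\colon\Om\to(1,\infty)$, consider the Dirichlet problem
\begin{equation}\label{problem}
\begin{cases}
-\Delta_{p(x)}u=f&\text{in }\Om,\\
u=g&\text{on }\partial\Om,
\end{cases}
\end{equation}
for the operator $\Delta_{p(x)}u=\dv(|\nabla u|^{p(x)-2}\nabla u)$. This note is about the square integrability, up to the boundary, of the second derivatives of $u$.

\medskip

Problems of this type occur in image restoration \cite{CLR} and in models of electrorheological fluids \cite{R}. Global bounds for $D^2u$ are the starting point for error estimates for their finite element approximation, see \cite{DM2}.

\medskip

For a constant exponent $1<p\le2$, global $H^2$ regularity is due to Liu and Barrett \cite{LB}. For a Lipschitz exponent, interior results were obtained by Challal and Lyaghfouri \cite{ChL}, and the global result by Del Pezzo and Mart\'{\i}nez \cite{DM}. Later work includes global second order estimates for constant exponents in any dimension \cite{CM,HS,MPZ} and interior estimates for the normalized $p(x)$-Laplacian \cite{WZ}.

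\medskip

Our purpose is to give a simpler proof of the two main theorems of \cite{DM}, which read as follows.

\begin{theorem}\label{smooth}
Suppose that $\Om\subset\R^2$ is a bounded domain of class $C^2$, that $p\in\Lip(\overline\Om)$ satisfies $p\ge p_1>1$, that $g\in H^2(\Om)$, and that
\begin{enumerate}
\item[(F1)] $f\in L^{q(\cdot)}(\Om)$, where $q(x)\ge q_1>2$ whenever $p(x)\le2$;
\item[(F2)] $f(x)=0$ whenever $p(x)>2$.
\end{enumerate}
Then the weak solution $u$ of \eqref{problem} belongs to $H^2(\Om)$.
\end{theorem}

\begin{theorem}\label{convex}
Under the same assumptions on $p$, $f$ and $g$, the conclusion of Theorem \ref{smooth} holds in every bounded convex domain $\Om\subset\R^2$.
\end{theorem}

The proof in \cite{DM}, the only one we know of in this generality, first shows that a regularized problem has classical solutions. This takes the $C^{1,\alpha}$ theory for variable exponents \cite{Fan}, difference quotients and Schauder estimates. These solutions are then bounded by combining an energy estimate with the $H^2$ estimate for linear equations with measurable coefficients. Four limits follow: one in the equation and the data, two in the exponent, and one in the domain.

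\medskip

We proceed differently. Regarding $u$ as a known function in $L^2(\Om)$, we solve the penalized problem
\begin{equation}\label{penalized}
\begin{cases}
-\dv\big((\ep+|\nabla w|^2)^{\frac{p(x)-2}{2}}\nabla w\big)+\mu\,\omega(x,\nabla w)\,(w-u)=f&\text{in }\Om,\\
w=g&\text{on }\partial\Om,
\end{cases}
\end{equation}
directly in $H^2(\Om)$. Here $\omega$ is an explicit positive weight. The solution comes from a fixed point of an explicit map on the ball of radius $R$ of $L^2(\Om)$. The main point is to let the penalty grow with the radius, by taking $\mu=R^{2/3}$. Then all the lower order terms are $o(R)$, including the curvature of $\partial\Om$ and the superlinear term $|\nabla w|\ln|\nabla w|$ caused by $\nabla p$. So a large ball is invariant, uniformly in $\ep$. The penalty never has to be removed: it has the right sign, and monotonicity forces $w\to u$ as $\ep\to0$ with $\mu$ fixed.

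In this way no regularity theory for nonlinear equations or for variable coefficients is needed, and neither is an energy estimate for \eqref{penalized}. The functions $p$, $f$, $g$ are never approximated, and both theorems are proved at once.

\medskip

Several ingredients are borrowed. Comparing a normalized non-divergence operator with the Laplacian is the method of Cordes \cite{Co}, Talenti \cite{T} and Campanato (see \cite{MPS}). It was applied to $p$-harmonic functions by Manfredi and Weitsman \cite{MW}, and used with $\Delta-\mu$ in place of $\Delta$ by Smears and S\"uli \cite{SS}. The closest precedent for our fixed point map is in the work of Beir\~ao da Veiga and Crispo \cite{BC1,BC2}. They treat the $p$-Laplacian as a perturbation of $\Delta$, for $g=0$ and constant $p\le2$, with a restriction on $2-p$ in non-convex domains. A zero order term centered at the given solution appears in Attouchi and Ruosteenoja \cite{AR} and in \cite{MPZ}, where it makes up for a lack of uniqueness. What we add is the use of such a term, with a large coefficient tied to $R$, as the source of the estimate.

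\bigskip

\noindent{\bf Organization of the paper.} Section \ref{prelim} lists the classical facts that we use. Problem \eqref{penalized} is solved in Section \ref{nondeg}, and the two theorems are deduced in Section \ref{proofs}. Section \ref{comments} contains remarks on the resulting bound and on the hypotheses. Appendix \ref{app} recalls the proof of the estimate for the Laplacian.

\section{Preliminaries}\label{prelim}

From now on $\Om$, $p$, $f$ and $g$ are as in Theorem \ref{smooth} or Theorem \ref{convex}. In both cases $\Om$ is a Lipschitz domain. We put $p_2=\sup p$ and write $\|\cdot\|_m$ for the norm of $L^m(\Om)$. For matrices, $M:N=\sum_{i,j}M_{ij}N_{ij}$ and $|M|^2=M:M$. We may assume that $q_1<\infty$. By (F1) and (F2),
\[
F:=|f|+|\nabla p|\in L^{q_1}(\Om).
\]

For $2\le m<\infty$ the embedding $H^1(\Om)\subset L^m(\Om)$ is compact, and the Gagliardo--Nirenberg inequality holds (see \cite[Chapters 5 and 6]{AF}):
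\begin{equation}\label{GN}
\|V\|_m\le C(m,\Om)\,\|V\|_2^{2/m}\,\|V\|_{H^1(\Om)}^{1-2/m}.
\end{equation}

The space $W^{1,p(\cdot)}(\Om)$ consists of the functions $u\in W^{1,1}(\Om)$ for which $|u|^{p(x)}+|\nabla u|^{p(x)}$ is integrable, with the Luxemburg norm. The closure of $C_0^\infty(\Om)$ in it is $W_0^{1,p(\cdot)}(\Om)$, see \cite{DHHR}. Let $X=H^2(\Om)\cap H^1_0(\Om)$. Functions in $X$ belong to $W^{1,p_2}(\Om)$ and have zero trace. Since $p_1>1$, there is therefore $\sigma\in(2,\infty)$ such that
\begin{equation}\label{incl}
X\subset W_0^{1,p_2}(\Om)\subset W_0^{1,p(\cdot)}(\Om)\subset W_0^{1,p_1}(\Om)\subset L^\sigma(\Om),
\end{equation}
with continuous inclusions.

The weak solution of \eqref{problem} is the function $u\in g+W_0^{1,p(\cdot)}(\Om)$ satisfying
\begin{equation}\label{weak}
\int_\Om\langle|\nabla u|^{p(x)-2}\nabla u,\nabla\varphi\rangle\,dx=\int_\Om f\varphi\,dx\qquad\text{for all }\varphi\in W_0^{1,p(\cdot)}(\Om).
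\end{equation}
By \eqref{incl}, $u\in L^2(\Om)$.

\medskip

A closed ball of $L^2(\Om)$ is compact and metrizable in the weak topology. Hence the Schauder--Tychonoff theorem \cite[Theorem V.10.5]{DS} takes the following form.

\begin{theorem}\label{ST}
Let $K$ be a closed ball of $L^2(\Om)$. If $T\colon K\to K$ is such that $h_n\rightharpoonup h$ implies $Th_n\rightharpoonup Th$, then $T$ has a fixed point.
\end{theorem}

The convexity or smoothness of $\Om$ enters only through the next lemma, which is classical (see Appendix \ref{app}).

\begin{lemma}\label{laplace}
For all $\mu>0$ and $H\in L^2(\Om)$ there is a unique $z\in X$ with $\Delta z-\mu z=H$. It satisfies
\begin{gather}
\|\Delta z\|_2^2+2\mu\|\nabla z\|_2^2+\mu^2\|z\|_2^2=\|H\|_2^2,\label{resolvent}\\
\|D^2z\|_2\le\|\Delta z\|_2+C_\Om\|\nabla z\|_2,\label{MT}
\end{gather}
where $C_\Om$ depends only on $\Om$.
\end{lemma}

\section{$H^2$ solutions of the non-degenerate penalized problem}\label{nondeg}

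For $0<\ep\le1$, $x\in\Om$ and $\xi\in\R^2$, write $v=(\ep+|\xi|^2)^{1/2}$ and
\[
a_\ep(x,\xi)=v^{p(x)-2}\xi,\qquad A(x,\xi)=I+(p(x)-2)\frac{\xi\otimes\xi}{v^2}.
\]
The eigenvalues of $A$ are $1$ and $\lambda=1+(p(x)-2)|\xi|^2/v^2$. With $\Lambda=\max\{1,\lambda\}$, we define
\[
\omega=\Lambda v^{p(x)-2},\qquad B=I-\frac A\Lambda,\qquad
b=\frac{\langle\nabla p(x),\xi\rangle\ln v+f(x)v^{2-p(x)}}{\Lambda}.
\]
These functions of $(x,\xi)$ depend on $\ep$. They are measurable in $x$ and continuous in $\xi$, and $\omega>0$.

\begin{lemma}\label{structure}
Let $k=1-\min\{1,\,p_1-1,\,(p_2-1)^{-1}\}$ and $0<s\le1$. Then
\begin{equation}\label{bounds}
|B(x,\xi)|\le k<1,\qquad |b(x,\xi)|\le s^{-1}F(x)(1+|\xi|)^{1+s}.
\end{equation}
Moreover, if $w\in H^2(\Om)$, then $a_\ep(x,\nabla w)\in W^{1,m}(\Om)$ for all $1\le m<2$, and
\begin{equation}\label{chain}
\dv a_\ep(x,\nabla w)+f=\omega(x,\nabla w)\big(\Delta w-B(x,\nabla w):D^2w+b(x,\nabla w)\big).
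\end{equation}
\end{lemma}

\begin{proof}
The symmetric $2\times2$ matrix $B$ has eigenvalues $0$ and $1-\min\{\lambda,1/\lambda\}$. As $\lambda$ lies between $1$ and $p(x)-1$, we get $|B|\le k$.

Let $V=1+|\xi|$, so that $|\xi|\le v\le V$. The quantity $|\xi|\,|\ln v|$ is at most $1$ if $v\le1$, and at most $V\ln V\le V^{1+s}/s$ otherwise. Where $f\ne0$ we have $0\le2-p\le1$ by (F2), so $v^{2-p}\le V$. Since $\Lambda\ge1$, the bound for $b$ follows.

Finally, $a_\ep(x,\nabla w)$ is the composition of $(p,\nabla w)\in H^1(\Om;\R^3)$ with the smooth map $(t,\xi)\mapsto(\ep+|\xi|^2)^{(t-2)/2}\xi$. So it is locally absolutely continuous on almost every line parallel to an axis, and its partial derivatives are given by the chain rule. The field and these derivatives are bounded by
\[
C(\ep,p_2)\,(1+|\nabla w|)^{p_2}\,(1+|\nabla p|+|D^2w|).
\]
This is in $L^m(\Om)$ for $m<2$, because $|\nabla w|$ is integrable to every finite power. Hence $a_\ep(x,\nabla w)\in W^{1,m}(\Om)$ (see \cite[Section 4.9.2]{EG}), and
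\[
\dv a_\ep(x,\nabla w)=v^{p-2}\big(A:D^2w+\langle\nabla p,\nabla w\rangle\ln v\big),
\]
with $v$ and $A$ evaluated at $\xi=\nabla w$. Since $A=\Lambda(I-B)$, this is \eqref{chain}.
\end{proof}

We can now solve \eqref{penalized}. In the rest of this section, $C$ denotes constants that depend only on $\Om$, $p_1$, $p_2$, $q_1$ and upper bounds for $\|F\|_{q_1}$, $\|g\|_{H^2(\Om)}$ and $\|u\|_2$.

\begin{theorem}\label{existence}
There is $\mu>0$ such that for every $\ep\in(0,1]$ there exists $w_\ep\in g+X$ with $\|w_\ep\|_{H^2(\Om)}\le C$ and
\begin{equation}\label{eqw}
\dv a_\ep(x,\nabla w_\ep)+f=\mu\,\omega(x,\nabla w_\ep)\,(w_\ep-u)\quad\text{a.e. in }\Om.
\end{equation}
\end{theorem}

\begin{proof}
For $R\ge1$, to be chosen, put
\[
\mu=R^{2/3},\qquad K=\{h\in L^2(\Om)\colon\|h\|_2\le R\}.
\]
Given $h\in L^2(\Om)$, let $w^h=g+z$, where $z$ is provided by Lemma \ref{laplace} with $H=h-\Delta g+\mu(g-u)$. The map $h\mapsto w^h$ is affine and continuous from $L^2(\Om)$ to $H^2(\Om)$, and
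\[
\Delta w^h-\mu(w^h-u)=h.
\]
Define
\[
Th=B(x,\nabla w^h):D^2w^h-b(x,\nabla w^h).
\]
By \eqref{chain}, if $Th=h$ then $w^h$ solves \eqref{eqw}. We check the hypotheses of Theorem \ref{ST}.

\medskip

\noindent\emph{Step 1: $T(K)\subset K$ for large $R$.} If $h\in K$, then $\|H\|_2\le R+CR^{2/3}$. By \eqref{resolvent}, $\|\Delta z\|_2\le\|H\|_2$ and $\|z\|_{H^1(\Om)}\le R^{-1/3}\|H\|_2$. Together with \eqref{MT}, this gives
\begin{equation}\label{wh}
\|w^h\|_{H^1(\Om)}\le CR^{2/3},\qquad\|D^2w^h\|_2\le R+CR^{2/3}.
\end{equation}
Define $r\in(2,\infty)$ by $1/r+1/q_1=1/2$, and let $s=1/(3r)$ and $V=1+|\nabla w^h|$. By \eqref{GN} and \eqref{wh},
\[
\|V\|_{2r}\le C\,(R^{2/3})^{1/r}R^{1-1/r}=CR^{1-s}.
\]
So \eqref{bounds} and H\"older's inequality yield
\begin{equation}\label{lower}
\|b(x,\nabla w^h)\|_2\le C\|F\|_{q_1}\|V\|_{(1+s)r}^{1+s}\le C\|V\|_{2r}^{1+s}\le CR^{1-s^2}.
\end{equation}
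Therefore
\[
\|Th\|_2\le kR+CR^{2/3}+CR^{1-s^2}.
\]
Since $k<1$, we can fix $R$, independently of $\ep$, so that the right-hand side is at most $R$.

\medskip

\noindent\emph{Step 2: $T$ is weakly continuous on $K$.} Let $h_n\rightharpoonup h$ in $K$. It suffices to show that $Th_n\rightharpoonup Th$ along a subsequence, since the same then applies to every subsequence of $(h_n)$. The functions $w_n=w^{h_n}$ converge weakly to $w=w^h$ in $H^2(\Om)$, so we may assume that $\nabla w_n\to\nabla w$ a.e. For each $\psi\in L^2(\Om)$, dominated convergence gives $\psi B(x,\nabla w_n)\to\psi B(x,\nabla w)$ strongly in $L^2(\Om)$. Thus
\[
\int_\Om\psi\,B(x,\nabla w_n):D^2w_n\,dx\to\int_\Om\psi\,B(x,\nabla w):D^2w\,dx.
\]
The functions $b(x,\nabla w_n)$ converge a.e.\ to $b(x,\nabla w)$ and are bounded in $L^2(\Om)$ by \eqref{lower}, so they converge weakly to the same limit. Hence $Th_n\rightharpoonup Th$.

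\medskip

By Theorem \ref{ST}, $T$ has a fixed point $h\in K$. We take $w_\ep=w^h$, which is bounded in $H^2(\Om)$ by \eqref{wh}.
\end{proof}

\section{Proof of Theorems \ref{smooth} and \ref{convex}}\label{proofs}

Let $a_0(x,\xi)=|\xi|^{p(x)-2}\xi$, with $a_0(x,0)=0$. For $0\le\ep\le1$,
\begin{equation}\label{growth}
|a_\ep(x,\xi)|\le(\ep+|\xi|^2)^{\frac{p(x)-1}2}\le(1+|\xi|)^{p(x)-1}.
\end{equation}
In particular $a_\ep(x,\xi)$ is continuous in $(\ep,\xi)\in[0,1]\times\R^2$, including at $(0,0)$.

\begin{proof}[{\bf Proof of Theorems \ref{smooth} and \ref{convex}}]
Let $w_\ep$ be given by Theorem \ref{existence}. The field $a_\ep(x,\nabla w_\ep)$ is integrable to every finite power, and its divergence is in $L^{\sigma/(\sigma-1)}(\Om)$ by Lemma \ref{structure}. By density and \eqref{incl}, it can be integrated by parts against any function in $W_0^{1,p_1}(\Om)$. We use $\varphi=w_\ep-u$, which by \eqref{incl} is also admissible in \eqref{weak}. From \eqref{weak} and \eqref{eqw},
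\begin{equation}\label{sign}
\begin{aligned}
&\int_\Om\langle a_\ep(x,\nabla w_\ep)-a_0(x,\nabla u),\nabla w_\ep-\nabla u\rangle\,dx\\
&\qquad=-\int_\Om\big(\dv a_\ep(x,\nabla w_\ep)+f\big)\varphi\,dx
=-\mu\int_\Om\omega(x,\nabla w_\ep)\,\varphi^2\,dx\le0.
\end{aligned}
\end{equation}

The family $(w_\ep)$ is bounded in $H^2(\Om)$. So along some sequence $\ep\to0$ it converges to a function $w\in g+X$, weakly in $H^2(\Om)$ and strongly in $W^{1,p_2}(\Om)$. After passing to a subsequence, $\nabla w_\ep\to\nabla w$ a.e.\ and $|\nabla w_\ep|\le G$ for some $G\in L^{p_2}(\Om)$. By \eqref{growth}, the first integrand in \eqref{sign} is dominated by $2(1+G+|\nabla u|)^{p(x)}\in L^1(\Om)$. Hence
\[
\int_\Om\langle a_0(x,\nabla w)-a_0(x,\nabla u),\nabla w-\nabla u\rangle\,dx\le0.
\]
Now $a_0(x,\cdot)$ is the gradient of the strictly convex function $|\xi|^{p(x)}/p(x)$, so the integrand is positive wherever $\nabla w\ne\nabla u$. Thus $\nabla w=\nabla u$ a.e. Since $w-u\in W_0^{1,p_1}(\Om)$, we conclude that $u=w\in H^2(\Om)$.
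\end{proof}

\section{Comments}\label{comments}

The proof gives $\|u\|_{H^2(\Om)}\le C$ with $C$ as in Section \ref{nondeg}, and the dependence on $\|u\|_2$ is easily removed. Indeed, \eqref{weak} with $\varphi=u-g$ and the embedding $W_0^{1,1}(\Om)\subset L^2(\Om)$ give
\[
\int_\Om|\nabla u|^{p(x)}\,dx\le\int_\Om|\nabla u|^{p(x)-1}|\nabla g|\,dx+C\|f\|_2\|\nabla u-\nabla g\|_1.
\]
By Young's inequality, this bounds $\|\nabla u\|_1$, and hence $\|u\|_2$, in terms of the data.

\medskip

The Lipschitz continuity of $p$ was used only to know that $p$ is bounded and that $\nabla p\in L^{q_1}(\Om)$. So the same proof gives both theorems for every exponent $p\ge p_1>1$ that belongs to $W^{1,m}(\Om)$ for some $m>2$; one replaces $q_1$ by $\min\{q_1,m\}$.

\medskip

The closing comments of the arXiv version of \cite{DM} state a bound for $\|u\|_{H^2(\Om)}$ by a power of $1/(p_1-1)$. This is not part of Theorems \ref{smooth} and \ref{convex}, and we do not claim it. Such a bound requires a restriction on $f$. In the unit disc, with $p\equiv p_1\le2$, $f\equiv4$ and $g=0$, one has $|\nabla u|=(2|x|)^{1/(p_1-1)}$, whose $L^2$ norm grows exponentially in $1/(p_1-1)$.

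\appendix

\section{Regularity results for the Laplacian}\label{app}

Lemma \ref{laplace} combines the Miranda--Talenti inequality with Kadlec's theorem on convex domains; see \cite[Chapter 3]{Gr}. For completeness we derive it from two textbook facts about a bounded domain $U\subset\R^2$ of class $C^2$. First, if $z\in H_0^1(U)$ and $\Delta z\in L^2(U)$, then $z\in H^2(U)$ \cite[Theorem 8.12]{GT}. Second, every such $z$ satisfies
\begin{equation}\label{curv}
\int_U|D^2z|^2\,dx=\int_U(\Delta z)^2\,dx-\int_{\partial U}\kappa\,|\nabla z|^2\,dS,
\end{equation}
where $\kappa$ is the curvature of $\partial U$, which is nonnegative if $U$ is convex. This is the integration by parts formula \cite[Theorem 3.1.1.1]{Gr} for the field $\nabla z$, whose tangential component vanishes on $\partial U$.

\begin{proof}[{\bf Proof of Lemma \ref{laplace}}]
By the Riesz representation theorem, $\Delta z-\mu z=H$ has a unique solution $z\in H_0^1(\Om)$. Then $\Delta z\in L^2(\Om)$, and expanding $\|\Delta z-\mu z\|_2^2$ gives \eqref{resolvent}. It remains to show that $z\in H^2(\Om)$ and that \eqref{MT} holds.

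Let $\Om$ be of class $C^2$. Then $z\in H^2(\Om)$. Extend the outer unit normal to a field $N\in C^1(\overline\Om;\R^2)$. The divergence theorem for $|\nabla z|^2N$ bounds the boundary term in \eqref{curv}, and we obtain
\[
\|D^2z\|_2^2\le\|\Delta z\|_2^2+c\|\nabla z\|_2^2+c\|\nabla z\|_2\|D^2z\|_2,\qquad c=c(\Om).
\]
This quadratic inequality implies \eqref{MT} with $C_\Om=c+\sqrt c$.

Let $\Om$ be convex. Write it as an increasing union of convex domains $\Om_j$ of class $C^2$. Let $z_j$ be the orthogonal projection of $z$ onto $H_0^1(\Om_j)\subset H_0^1(\Om)$ for the Dirichlet inner product. The union of these subspaces is dense, so $z_j\to z$ in $H_0^1(\Om)$. Also $\Delta z_j=\Delta z$ in $\Om_j$, so $\|D^2z_j\|_{L^2(\Om_j)}\le\|\Delta z\|_2$ by \eqref{curv}. By weak compactness in each fixed $\Om_i$, it follows that $z\in H^2(\Om)$ and that \eqref{MT} holds with $C_\Om=0$.
\end{proof}

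\end{document}
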